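\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Nikiforov's consecutive cycle problem and\\ the largest Perron entry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph whose spectral radius exceeds
$\sqrt{\lfloor n^2/4\rfloor}$. Answering a question of Nikiforov, Ning and Zhai
used the regularity lemma to show that $G$ has cycles of all lengths from $3$ to
$(\frac{3-\sqrt5}{2}-o(1))n$, where the constant is optimal. We give a short
elementary proof. It works for every $n$, reaches the length
$\frac{3-\sqrt5}{2}n-30$, and finds all the cycles through one vertex.
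The tools are the eigenvalue equations around a vertex of largest Perron entry
and a classical lemma on long cycles in $2$-connected graphs.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs are finite and simple. We write $\rho(G)$ for the largest adjacency
eigenvalue of $G$, $\delta(G)$ for its minimum degree, $N_G(v)$ for the
neighborhood of a vertex $v$, and $G[X]$ for the subgraph induced by $X$.
The length of a path or cycle is its number of edges, and $C_g$ is the cycle of
length $g$. For a path $P$, let $d_P(v)=|N_G(v)\cap V(P)|$. A \emph{block} is a
maximal $2$-connected subgraph or a bridge. Given vertex weights $y_v$, we put
$y(X)=\sum_{v\in X}y_v$.

An $n$-vertex graph with more than $n^2/4$ edges has cycles of all lengths from
$3$ to $\lfloor (n+3)/2\rfloor$; see \cite{Bollobas1978}. In 2008, Nikiforov
asked how much of this range survives under the weaker, spectral form of the
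hypothesis.

\begin{problem}[Nikiforov \cite{Nikiforov2008}]\label{prob:main}
How large can $C$ be if, for each $\varepsilon>0$ and all large $n$, the condition
\begin{equation}\label{eq:threshold}
 \rho(G)>\sqrt{\lfloor n^2/4\rfloor}
\end{equation}
forces an $n$-vertex graph $G$ to contain $C_g$ for all integers
$3\le g\le(C-\varepsilon)n$?
\end{problem}

Nikiforov \cite{Nikiforov2008} showed that $1/320\le C\le\frac12(3-\sqrt5)$.
The lower bound was raised to $1/160$ by Ning and Peng \cite{NingPeng2020}, to
$1/7$ by Zhai and Lin \cite{ZhaiLin2023}, to $1/4$ by Li and Ning
\cite{LiNing2023}, and to $1/3$ by Zhang \cite{Zhang2024}. Ning and Zhai
\cite{NingZhai2026} then solved the problem by proving that
$C=\frac12(3-\sqrt5)$. They pass to a regular partition, obtain a connected
matching from a spectral matching theorem, and embed cycles along it. Odd cycles
need a further analysis when the relevant component of the reduced graph is
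bipartite, and the short ones are supplied by Nikiforov's theorem.

We give a direct proof of the theorem of Ning and Zhai, in a slightly stronger
form.

\begin{theorem}\label{thm:main}
Let $C_0=\frac12(3-\sqrt5)$. Every $n$-vertex graph satisfying
\eqref{eq:threshold} contains $C_g$ for all integers $3\le g\le C_0n-30$.
Moreover, the answer to Problem \ref{prob:main} is $C=C_0$.
\end{theorem}

Section \ref{sec:methods} describes the argument and its sources.
Section \ref{sec:prelim} recalls the extremal example and proves the
combinatorial lemmas. Section \ref{sec:cycles} proves Theorem \ref{thm:main}.

\section{Proof Methods}\label{sec:methods}

Let $u$ be a vertex of largest Perron entry and let $N=N_G(u)$. A copy of $C_g$
through $u$ amounts to a path of length $g-2$ in $G-u$ with both ends in $N$.
This viewpoint is not new. Nikiforov \cite{Nikiforov2009} studied such paths in
connection with even cycles, and Zhai and Lin \cite{ZhaiLin2023} combined them
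with the eigenvalue equations at $u$ to obtain the constant $1/7$.

We keep only the edges of $G-u$ that meet $N$. If a component of the resulting
graph has an edge inside $N$, then \emph{one} long cycle in that component
yields cycles through $u$ of \emph{all} shorter lengths, odd and even
(Lemma \ref{lem:lengths}). We take the component in which $N$ carries the most
Perron weight per vertex of the component. It has an edge inside $N$, by a
componentwise version of an observation in \cite{ZhaiLin2023}.

To find the long cycle, we use Kopylov's description \cite{Kopylov1977} of
$2$-connected graphs without long cycles (Lemma \ref{lem:structure}). It gives
an upper bound on a weighted edge count (Lemma \ref{lem:count}), while the
eigenvalue equations give a lower bound. Comparing the two produces the
constant $C_0$. Apart from textbook facts, the only result used without proof
is Lemma \ref{lem:path}.

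\section{Preliminaries}\label{sec:prelim}

\subsection{The split graph}

The upper bound on $C$ comes from an example of Nikiforov \cite{Nikiforov2008}.

\begin{lemma}\label{lem:sharp}
For every $n\ge7$, some $n$-vertex graph satisfies \eqref{eq:threshold} and has
no cycle of length at least $C_0n+4$.
\end{lemma}

\begin{proof}
Let $k=\lceil C_0n/2\rceil+1\le n/2$, and join a $k$-clique completely to an
independent set of size $n-k$. At least half the vertices of any cycle lie in
the clique, so every cycle has length at most $2k<C_0n+4$. The spectral radius
is the larger root of $f(t)=t^2-(k-1)t-k(n-k)$. It exceeds $n/2$, because
\[
 f\Big(\frac n2\Big)
 =\frac n2-\Big(k-\frac{C_0n}{2}\Big)\Big(\frac{3+\sqrt5}{4}\,n-k\Big)<0.
 \qedhere
\]
\end{proof}

\subsection{All lengths from one long cycle}

Given a vertex set $N$, call an edge \emph{inner} if both its ends lie in $N$.

\begin{lemma}\label{lem:lengths}
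Let $F$ be a connected graph and let $N\subseteq V(F)$. Suppose that every edge
of $F$ meets $N$ and that some edge is inner. If $F$ has a cycle $Z$ of length
$c$, then for each integer $1\le j\le c-2$ it has a path of length $j$ with both
ends in $N$.
\end{lemma}

\begin{proof}
If $Z$ has an inner edge, then $|N\cap V(Z)|>c/2$. So the set $N\cap V(Z)$ meets
its own rotation by $j$ steps along $Z$, which gives the path.

Otherwise the vertices of $Z$ lie alternately in and outside $N$. Then $c$ is
even, and subpaths of $Z$ settle all even $j$. For odd $j$, we first find a path
$P$ of length at least $c-1$ with exactly one inner edge. If
$Z=v_1v_2\cdots v_cv_1$ has an inner chord, say $v_1v_i$, take
\[
 P=v_2v_3\cdots v_i\,v_1\,v_cv_{c-1}\cdots v_{i+1}.
\]
If not, choose an inner edge $vw$ with $v$ as close to $Z$ as possible, and let
$Q$ be a shortest path from $v$ to $Z$, possibly a single vertex. By this
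choice, $Q$ has no inner edge and $w\notin V(Q)\cup V(Z)$. Let $P$ start with
$wv$, follow $Q$, and then run around $Z$ through all its vertices.

On each side of its inner edge, $P$ alternates between $N$ and its complement.
Start from that edge and repeatedly add two edges of $P$ at one end, until at
most one edge of $P$ is left on each side. The paths obtained have both ends in
$N$, and their lengths $1,3,5,\ldots$ reach at least $c-3$. As $c$ is even, this
settles all odd $j\le c-2$.
\end{proof}

\subsection{Graphs without long cycles}

We use the following Dirac-type lemma; see also \cite[Lemma 2.1]{Luo2018}.

\begin{lemma}[Kopylov \cite{Kopylov1977}]\label{lem:path}
If $P$ is a path with ends $v$ and $w$ in a $2$-connected graph, then the graph
has a cycle of length at least $\min\{|V(P)|,\,d_P(v)+d_P(w)\}$.
\end{lemma}

Let $g\ge3$ be an integer. Call a graph \emph{$g$-thin} if there are real
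numbers $0\le a\le r$ with $a+r=g$ such that every subgraph of minimum degree
greater than $a$ has at most $r$ vertices. Subgraphs of $g$-thin graphs are
$g$-thin. The next lemma and the idea of its proof are also Kopylov's
\cite{Kopylov1977}; compare \cite{FKL2019,Luo2018}.

\begin{lemma}\label{lem:structure}
A $2$-connected graph $B$ with no cycle of length at least $g$ is $g$-thin.
\end{lemma}

\begin{proof}
Add edges as long as no cycle of length at least $g$ appears. We may thus assume
that any two nonadjacent vertices of $B$ are the ends of a path with at least
$g$ vertices. We claim:
\begin{itemize}
\item[$(*)$] If $B_1,B_2$ are subgraphs of $B$ with
$\delta(B_1)+\delta(B_2)\ge g$, then any two distinct vertices $v\in V(B_1)$ and
$w\in V(B_2)$ are adjacent in $B$.
\end{itemize}
Otherwise, a longest path of $B$ that starts in $B_1$ and ends in $B_2$ has at
least $g$ vertices. By maximality, it contains all $B_1$-neighbors of its first
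vertex and all $B_2$-neighbors of its last. Lemma \ref{lem:path} then gives a
cycle of length at least $g$, a contradiction.

Let $K$ be a largest clique of $B$, so $|K|<g$. If $|K|\le g/2$, take $a=r=g/2$.
No subgraph has minimum degree greater than $a$, since by $(*)$ its vertices
would form a clique larger than $K$. If $|K|>g/2$, take $r=|K|$ and $a=g-r$.
For any subgraph $B_2$ with $\delta(B_2)\ge a+1$, we can apply $(*)$ with
$B_1=B[K]$. The maximality of $K$ then gives $V(B_2)\subseteq K$.
\end{proof}

\begin{corollary}\label{cor:partition}
Let $F$ be a connected $m$-vertex graph with no cycle of length at least $g$.
Then $V(F)$ has a partition in which every part induces a $g$-thin graph and
fewer than $m$ edges join different parts.
\end{corollary}

\begin{proof}
Fix a vertex $z$, and let $z_B$ be the vertex of a block $B$ nearest to $z$.
The sets $X_B=V(B)\setminus\{z_B\}$, together with $\{z\}$, partition $V(F)$.
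Each part is a single vertex or lies in a $2$-connected block, so it induces a
$g$-thin graph. An edge between different parts joins $z_B$ to $X_B$ for some
$B$, and there are at most $\sum_B|X_B|=m-1$ such edges.
\end{proof}

\subsection{A weighted edge count}

\begin{lemma}\label{lem:count}
Let $3\le g\le n/2$ and put $\lambda=g(3n-g)/(2n)$. Let $J$ be a $g$-thin graph
on $p\le n$ vertices, with vertex weights $y_v\in[0,1]$ of sum $s$. Then
\[
 \sum_{vw\in E(J)}(1+y_vy_w)\le\frac{\lambda p}{2}
   +g\max\Big\{0,\,s-\frac p2\Big\}.
\]
\end{lemma}

\begin{proof}
Take $a$ and $r$ from the definition of $g$-thin, and for $t\ge0$ define
\[
 \varphi(t)=\begin{cases}t,&t\le r,\\ a,&t>r,\end{cases}
 \qquad
 \Phi(t)=\int_0^t\varphi
 =\begin{cases}t^2/2,&t\le r,\\ r^2/2+a(t-r),&t>r.\end{cases}
\]
By repeatedly deleting a vertex of minimum degree, we can label the vertices
$1,\ldots,p$ so that each vertex $i>r$ has at most $a$ neighbors with smaller
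labels. Let $s_i=y_1+\cdots+y_i$, with $s_0=0$, and let $\sigma_i$ be the total
weight of the neighbors of $i$ with smaller labels. Consider
$t\in(s_{i-1},s_i]$. If $t\le r$, then $\sigma_i\le s_{i-1}\le\varphi(t)$.
If $t>r$, then $i\ge s_i>r$, so $\sigma_i\le a=\varphi(t)$. Hence
\[
 \sum_{vw\in E(J)}y_vy_w=\sum_{i=1}^p y_i\sigma_i
 \le\sum_{i=1}^p\int_{s_{i-1}}^{s_i}\varphi=\Phi(s).
\]
The same bound with all weights equal to $1$ reads $|E(J)|\le\Phi(p)$. Since
$0\le\varphi\le g$, we also have $\Phi(s)\le\Phi(p/2)+g\max\{0,s-p/2\}$.
It therefore suffices to prove that
\[
 \Psi(t):=\Phi(2t)+\Phi(t)\le\lambda t\qquad(0\le t\le n/2)
\]
and to take $t=p/2$. The function $\Psi$ is convex on each of $[0,r/2]$,
$[r/2,r]$ and $[r,n/2]$, so only the endpoints need checking. We have
$\Psi(0)=0$. Using $a\le r\le g\le n/2$ and $\lambda\ge5g/4$, we get
\[
 \Psi\Big(\frac r2\Big)=\frac{5r^2}{8}\le\frac{\lambda r}{2},\qquad
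 \Psi(r)=gr\le\lambda r,\qquad
 \Psi\Big(\frac n2\Big)=\frac{\lambda n}{2}-\frac{(r-a)(3n-5r+a)}{4}
 \le\frac{\lambda n}{2}.\qedhere
\]
\end{proof}

\section{Consecutive cycles}\label{sec:cycles}

\begin{theorem}\label{thm:rooted}
Let $G$ be an $n$-vertex graph satisfying \eqref{eq:threshold}, let $x$ be a
nonnegative eigenvector for $\rho(G)$, and let $u$ be a vertex at which $x$ is
largest. Then $u$ lies on a copy of $C_g$ for every integer
$3\le g\le C_0n-30$.
\end{theorem}

\begin{proof}
Fix $g$, and write $\rho=\rho(G)$ and $\lambda=g(3n-g)/(2n)$. Note that
$\rho>(n-1)/2$ by \eqref{eq:threshold}, that $C_0<2/5$, and that
\[
 \frac n2-\lambda=\frac{(C_0n-g)(C_0n-g+\sqrt5\,n)}{2n}\ge15\sqrt5>33.
\]
Consequently,
\begin{equation}\label{eq:parameters}
 g\le\frac n2,\qquad g\le\frac45\rho,\qquad \rho>\lambda+30.
\end{equation}

Scale $x$ so that $x_u=1$, and let $N=N_G(u)$. Let $H$ be the spanning subgraph
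of $G-u$ formed by the edges that meet $N$. Put $y_v=x_v$ for $v\in N$ and
$y_v=0$ otherwise. The eigenvalue equation at $u$ says that $y(V(H))=\rho$, and
the equation at $v\in N$ says that
\begin{equation}\label{eq:eigen}
 \rho y_v=1+\sum_{w\in N_H(v)}x_w.
\end{equation}
By averaging, $H$ has a component $F$, of order $m$ say, such that
\begin{equation}\label{eq:heavy}
 y(V(F))\ge\frac{\rho m}{n-1}>\frac m2.
\end{equation}

\medskip\noindent\textbf{(i) $F$ has an edge inside $N$.}
Suppose not, and let $q=|N\cap V(F)|$. Then \eqref{eq:eigen} gives
$\rho y_v\le1+m-q$ for each $v\in N\cap V(F)$. The ratio
$\lfloor(m+1)^2/4\rfloor/m$ is nondecreasing in $m$, being the mean of the first
$m$ terms of $1,1,2,2,3,3,\ldots$ Since $m\le n-1$, we obtain
\[
 \rho\,y(V(F))\le q(m+1-q)\le\Big\lfloor\frac{(m+1)^2}{4}\Big\rfloor
 \le\frac{m}{n-1}\Big\lfloor\frac{n^2}{4}\Big\rfloor<\frac{\rho^2m}{n-1},
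\]
contrary to \eqref{eq:heavy}.

\medskip\noindent\textbf{(ii) $F$ has a cycle of length at least $g$.}
Suppose not, and partition $V(F)$ as in Corollary \ref{cor:partition}. For a
part $X$, let $D_X$ be $|X|$ plus the number of edges of $F$ with exactly one
end in $X$. Then $\sum_XD_X<3m$.

Fix a part $X$, put $p=|X|$ and $s=y(X)$, and sum \eqref{eq:eigen} over
$v\in X\cap N$. On the right-hand side, an edge $vw$ of $F[X]$ with both ends in
$N$ contributes $x_v+x_w\le1+x_vx_w=1+y_vy_w$. An edge $vw$ of $F[X]$ with
$v\in N$ and $w\notin N$ contributes $x_w\le1=1+y_vy_w$. The remaining terms add
up to at most $D_X$. Thus Lemma \ref{lem:count} gives
\begin{equation}\label{eq:part}
 \rho s-\frac{\lambda p}{2}\le D_X+g\max\Big\{0,\,s-\frac p2\Big\}.
\end{equation}
If $s\le p/2$, the last term of \eqref{eq:part} vanishes. If $s>p/2$, it is at
most $\frac45(\rho s-\lambda p/2)$ by \eqref{eq:parameters}. In both cases,
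\[
 \rho\,y(X)\le\frac{\lambda|X|}{2}+5D_X.
\]
Summing over all parts and using \eqref{eq:heavy}, we get
$\rho m/2<\lambda m/2+15m$. Hence $\rho<\lambda+30$, contrary to
\eqref{eq:parameters}.

\medskip
By (i) and (ii), Lemma \ref{lem:lengths} applies to $F$ and $N\cap V(F)$. It
gives a path of length $g-2$ in $G-u$ with both ends in $N$. Adding $u$ closes
this path into a copy of $C_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the Perron--Frobenius theorem, $\rho(G)$ has a nonnegative eigenvector, so
the first assertion follows from Theorem \ref{thm:rooted}. For
$n\ge30/\varepsilon$ it covers all lengths $3\le g\le(C_0-\varepsilon)n$, whence
$C\ge C_0$. Lemma \ref{lem:sharp} gives $C\le C_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bollobas1978}
B. Bollob\'as, \emph{Extremal Graph Theory}, Academic Press, London, 1978.

\bibitem{FKL2019}
Z. F\"uredi, A. Kostochka and R. Luo, Avoiding long Berge cycles,
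\emph{J. Combin. Theory Ser. B} 137 (2019), 55--64.

\bibitem{Kopylov1977}
G. N. Kopylov, Maximal paths and cycles in a graph,
\emph{Dokl. Akad. Nauk SSSR} 234 (1977), 19--21; English translation in
\emph{Soviet Math. Dokl.} 18 (1977), 593--596.

\bibitem{LiNing2023}
B. Li and B. Ning, Eigenvalues and cycles of consecutive lengths,
\emph{J. Graph Theory} 103 (2023), 486--492.

\bibitem{Luo2018}
R. Luo, The maximum number of cliques in graphs without long cycles,
\emph{J. Combin. Theory Ser. B} 128 (2018), 219--226; arXiv:1701.07472.

\bibitem{Nikiforov2008}
V. Nikiforov, A spectral condition for odd cycles in graphs,
\emph{Linear Algebra Appl.} 428 (2008), 1492--1498.

\bibitem{Nikiforov2009}
V. Nikiforov, Degree powers in graphs with a forbidden even cycle,
\emph{Electron. J. Combin.} 16 (2009), R107.

\bibitem{NingPeng2020}
B. Ning and X. Peng, Extensions of the Erd\H{o}s--Gallai theorem and Luo's
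theorem, \emph{Combin. Probab. Comput.} 29 (2020), 128--136.

\bibitem{NingZhai2026}
B. Ning and M. Zhai, Nikiforov's spectral consecutive cycle problem and the
connected-matching method, arXiv:2607.24361 (2026).

\bibitem{ZhaiLin2023}
M. Zhai and H. Lin, A strengthening of the spectral chromatic critical edge
theorem: books and theta graphs, \emph{J. Graph Theory} 102 (2023), 502--520.

\bibitem{Zhang2024}
W. Zhang, The spectral radius, maximum average degree and cycles of consecutive
lengths of graphs, \emph{Graphs Combin.} 40 (2024), Paper 32.

\end{thebibliography}

\end{document}
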